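\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[margin=1.10in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{The convergence of Picard iterations for It\^{o} equations and its failure under the condition of Yamada and Watanabe}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Picard iterations converge for every scalar It\^{o} equation whose coefficient has modulus of continuity $\rho$ if and only if $\int_{0}r\rho(r)^{-2}dr=\infty$. In particular, the uniqueness condition of Yamada and Watanabe does not imply their convergence. We also construct a uniformly elliptic coefficient, independent of time and H\"{o}lder continuous of every order less than one, whose Picard iterations almost surely diverge on every time interval.
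\end{abstract}

\section{Overview}

It\^{o} \cite{ito} solved the equation
\begin{equation}
dX_{t}=\sigma(t,X_{t})\,dW_{t},\qquad X_{0}=\xi,  \label{sde}
\end{equation}
for Lipschitz $\sigma$ by Picard's method. The differences between consecutive iterations decay factorially, and Schwartz \cite{schwartz} studied the resulting series for general semimartingale noise. Yamada and Watanabe \cite{yw1} discovered that much less regularity is needed in dimension one. If $\sigma$ is bounded and continuous, $|\sigma(t,x)-\sigma(t,y)|\leq\rho(|x-y|)$, and
\begin{equation}
\int_{0}^{1}\frac{dr}{\rho(r)^{2}}=\infty,  \label{YW}
\end{equation}
then (\ref{sde}) has a unique strong solution. This covers all H\"{o}lder exponents in $[\frac12,1]$. Their proof does not construct the solution, but the Euler polygons are known to converge to it \cite{yamada78,kn}.

For Picard's method the picture has been incomplete. Yamada \cite{yamada81} proved convergence, with a concavity assumption, under the much stronger condition
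\begin{equation}
\int_{0}^{1}\frac{r\,dr}{\rho(r)^{2}}=\infty,  \label{osgood}
\end{equation}
which excludes every H\"{o}lder exponent less than one. Related sufficient conditions are given in \cite{kawabata,taniguchi}. Bahlali, Mezerdi and Ouknine \cite{bmo} showed that, under pathwise uniqueness, the iterations converge exactly when their consecutive differences tend to zero. The recent paper \cite{whly} treats irregular drifts regularized by Brownian noise. For ordinary equations M\"{u}ller \cite{muller} showed that uniqueness does not imply convergence, but his example uses a drift which violates Osgood's condition and says nothing about (\ref{sde}). To our knowledge it has remained open whether (\ref{YW}) implies the convergence of the Picard iterations.

We show that it does not, and that (\ref{osgood}) is the exact condition. Whenever (\ref{osgood}) fails, there is a coefficient with modulus $\rho$ for which (\ref{sde}) has a unique strong solution and the iterations fail to converge in probability at every positive time (Theorem \ref{thm sharp}). That coefficient depends on time and is degenerate. Our second result (Theorem \ref{thm elliptic}) shows that divergence needs neither feature. There is a function $\sigma:\R\rightarrow[1,2]$, smooth except at one point, with
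\begin{equation}
|\sigma(x)-\sigma(y)|\leq C|x-y|\Big(\log\frac{1}{|x-y|}\Big)^{36}\qquad\text{for }0<|x-y|\leq\tfrac12,  \label{modulus}
\end{equation}
whose iterations almost surely diverge on every interval $[0,t]$.

The argument of Yamada and Watanabe works because the difference of two solutions slows down as it approaches zero. The speed of $X^{n+1}-X^{n}$ is governed by $X^{n}-X^{n-1}$ instead, so the iterations behave like a system of high dimension. In dimension at least two, noise which is transverse to a small vector pushes it away from the origin. This is the mechanism behind the examples of non-uniqueness of Watanabe and Yamada \cite{yw2} and of Swart \cite{swart}. We produce it in two ways.

\subparagraph{Rotation in the index}

For the linear equation $dX=X\,dB$, $X_0=1$, the differences of the iterations are Hermite polynomials, with generating function $\exp(zB_{v}-z^{2}v/2)$. At $z=1$ this is the solution, which decays. At $z=i$ it has modulus $e^{v/2}$. So a small disturbance creates a pulse which after time $v$ sits near the index $n=v$ and has been amplified by about $e^{v/2}$. When (\ref{osgood}) fails, an infinite amount of this amplification fits into a finite time. We start infinitely many pulses, each of which arrives with a fixed size at a different index.

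\subparagraph{Iterations as independent particles}

When $\sigma$ is elliptic and independent of time, we take $\sigma=1+f$ where $f$ consists of narrow, well separated bumps. (Oscillating elliptic coefficients were used by Barlow \cite{barlow} to destroy uniqueness when (\ref{YW}) fails.) The process $X^{n+1}-W$ moves only when $X^{n}$ is on a bump. Two iterations which are slightly apart are never on bumps at the same time, so their successors receive orthogonal noise. The processes $X^{n}-W$ then spread like independent Brownian particles, which keeps them apart. We follow this separation from an arbitrarily small scale to a fixed one.

\subparagraph{Conclusion}

The convergence of Picard's method is decided by the multidimensional condition (\ref{osgood}), even for scalar equations. Within the smaller class of elliptic coefficients independent of time we do not find the exact threshold. For the moduli $r(\log\frac1r)^{\gamma}$ our results place it between $\gamma=\frac12$ and $\gamma=36$.

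\section{Definitions and Properties}

Throughout, $W$ is a real Brownian motion, $\|\cdot\|_{p}$ is the norm of $L^{p}(\Prob)$, and $Z_{s,t}:=Z_{t}-Z_{s}$. The letter $C$ denotes constants which may change from line to line. We use standard facts of stochastic calculus as in \cite{ry}.

\begin{definition}[Modulus]
A modulus is a continuous, concave, non-decreasing function $\rho$ on $[0,\infty)$ which vanishes only at $0$. We denote by $\mathcal{C}_{\rho}$ the set of bounded continuous $\sigma:[0,\infty)\times\R\rightarrow\R$ such that $|\sigma(t,x)-\sigma(t,y)|\leq\rho(|x-y|)$ for all $t,x,y$.
\end{definition}

\begin{definition}[Picard Iterations]
The Picard iterations of (\ref{sde}) are
\begin{equation*}
X^{0}\equiv\xi,\qquad X_{t}^{n+1}:=\xi+\int_{0}^{t}\sigma(s,X_{s}^{n})\,dW_{s}.
\end{equation*}
\end{definition}

For bounded $\sigma$ the $X^{n}$ are martingales, and for fixed $t$ the variables $X_{t}^{n}$ are bounded in every $L^{p}$. Hence they converge in probability if and only if they converge in $L^{2}$, and $\E|X_{t}^{n+1}-X_{t}^{n}|^{2}$ is non-decreasing in $t$.

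Recall that a continuous local martingale $M$ with $M_{0}=0$ satisfies, for every stopping time $\tau$,
\begin{equation}
\Prob\Big(\sup_{t\leq\tau}|M_{t}|\geq x,\ \langle M\rangle_{\tau}\leq v\Big)\leq2e^{-x^{2}/2v}.  \label{bernstein}
\end{equation}
We also need a bound in the opposite direction. Inequalities between matrices are in the sense of quadratic forms.

\begin{lemma}[Small Balls]\label{lem ball}
Suppose $Z$ is a continuous local martingale in $\R^{q}$ with $Z_{0}=0$, $\tau$ is a finite stopping time, $\Sigma$ is a deterministic positive definite matrix and $\varepsilon>0$. Then
\begin{equation*}
\Prob\big(|Z_{\tau}|\leq\sqrt{q}\,\varepsilon,\ \ 0\leq\Sigma-\langle Z\rangle_{\tau}\leq\varepsilon^{2}I\big)\leq C_{q}\,\varepsilon^{q}(\det\Sigma)^{-1/2}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\tau'$ be the minimum of $\tau$ and $\inf\{t:\langle Z\rangle_{t}\not\leq\Sigma\}$. Then $\langle Z\rangle_{\tau'}\leq\Sigma$, and $\tau'=\tau$ on the event in question. Let $\mathcal{N}$ be an independent standard Gaussian vector and put $\tilde{Z}:=Z_{\tau'}+(\Sigma-\langle Z\rangle_{\tau'})^{1/2}\mathcal{N}$. For $\lambda\in\R^{q}$ the process $\exp(i\lambda\cdot Z+\frac12\lambda\cdot\langle Z\rangle\lambda)$ stopped at $\tau'$ is a bounded martingale. Hence $\E e^{i\lambda\cdot\tilde{Z}}=e^{-\lambda\cdot\Sigma\lambda/2}$, and $\tilde{Z}$ has a density bounded by $(\det\Sigma)^{-1/2}$. The independent event $|\mathcal{N}|\leq\sqrt{2q}$ has probability at least $\frac12$, and together with the event in question it implies $|\tilde{Z}|\leq3\sqrt{q}\,\varepsilon$.
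\end{proof}

\begin{definition}[Hermite Polynomials]
For $b\in\R$ and $v\geq0$ we define $h_{n}(b,v)$ by
\begin{equation*}
\mathcal{E}(z):=e^{zb-z^{2}v/2}=\sum_{n\geq0}z^{n}h_{n}(b,v).
\end{equation*}
\end{definition}

If $B$ is a Brownian motion started at $0$, then $h_{0}=1$ and $dh_{n+1}(B_{v},v)=h_{n}(B_{v},v)\,dB_{v}$. The second part of the next lemma is a case of the classical asymptotics of Hermite polynomials \cite[Chapter 8]{szego}. We include the short proof.

\begin{lemma}\label{lem hermite}
There is an absolute constant $C$ such that, for $b\in\R$ and $v>0$,
\begin{equation}
\sup_{n\geq1}\Big|\sum_{k=1}^{n}h_{k}(b,v)\Big|\leq C(1+|b|+v)e^{v/4+|b|}+Ce^{v/2}\min\big\{e^{|b|},\,v^{-1/2}e^{b^{2}/4v}\big\}.  \label{hermite upper}
\end{equation}
Moreover, as $v\rightarrow\infty$, uniformly for bounded $n-v$ and bounded $b/\sqrt{v}$,
\begin{equation}
h_{n}(b,v)=\frac{e^{v/2}}{\sqrt{\pi v}}\Big(e^{b^{2}/4v}\cos\big(b-\tfrac{n\pi}{2}\big)+o(1)\Big).  \label{hermite asymptotic}
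\end{equation}
\end{lemma}

\begin{proof}
We have $|\mathcal{E}(e^{i\theta})|=\exp(\frac{v}{2}+b\cos\theta-v\cos^{2}\theta)$ and
\begin{equation*}
\sum_{k=1}^{n}h_{k}(b,v)=\frac{1}{2\pi}\int_{-\pi}^{\pi}\big(\mathcal{E}(e^{i\theta})-\mathcal{E}(1)\big)\sum_{k=1}^{n}e^{-ik\theta}\,d\theta,\qquad\Big|\sum_{k=1}^{n}e^{-ik\theta}\Big|\leq\frac{\pi}{|\theta|}.
\end{equation*}
Where $|\cos\theta|\geq\frac12$ we have $|\mathcal{E}(e^{i\theta})|\leq e^{v/4+|b|}$. In particular $|\mathcal{E}(e^{i\theta})-\mathcal{E}(1)|\leq|\theta|(|b|+v)e^{v/4+|b|}$ for $|\theta|\leq\frac{\pi}{3}$. These bounds give the first term in (\ref{hermite upper}). On the remaining arcs the substitution $c=\cos\theta$ bounds the integral of $|\mathcal{E}|$ by $Ce^{v/2}\int_{-1/2}^{1/2}e^{bc-vc^{2}}dc$, which gives the second term.

For (\ref{hermite asymptotic}), write $h_{n}=\frac1\pi\operatorname{Re}\int_{0}^{\pi}\mathcal{E}(e^{i\theta})e^{-in\theta}d\theta$ and put $\theta=\frac\pi2+s/\sqrt{v}$, $\beta=b/\sqrt{v}$. Locally uniformly in $s$, the integrand is
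\begin{equation*}
\exp\big(\tfrac{v}{2}+i(b-\tfrac{n\pi}{2})-\beta s-s^{2}+o(1)\big),
\end{equation*}
and its modulus is at most $\exp(\frac v2+|\beta s|-4s^{2}/\pi^{2})$. Since $\int e^{-\beta s-s^{2}}ds=\sqrt{\pi}e^{\beta^{2}/4}$, the claim follows by dominated convergence.
\end{proof}

\section{The Exact Condition for Convergence}

We first study a model equation on the time interval $(-\infty,0]$, driven by Brownian increments $dB$. It will be transferred to a bounded interval by a deterministic change of time.

\begin{definition}[Model Iterations]
For $u\leq0$ let $R(u):=e^{u/4}$ and $\chi_{u}(x):=\max\{-R(u),\min\{x,R(u)\}\}$. A forcing is a Borel function $g$ on $(-\infty,0]$ with $0\leq g\leq R$. Its iterations are
\begin{equation*}
X^{0}(g)\equiv0,\qquad X_{u}^{n+1}(g):=\int_{-\infty}^{u}\big(g(v)+\chi_{v}(X_{v}^{n}(g))\big)\,dB_{v},
\end{equation*}
and we write $d_{n}(g,u):=\E|X_{u}^{n}(g)-X_{u}^{n-1}(g)|^{2}$.
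\end{definition}

The integrands are bounded by the square integrable function $2R$. By induction on $n$ and dominated convergence, if forcings $g_{k}$ converge to $g$ almost everywhere, then $X_{u}^{n}(g_{k})\rightarrow X_{u}^{n}(g)$ in $L^{2}$. Hence
\begin{equation}
d_{n}(g_{k},u)\rightarrow d_{n}(g,u)\qquad\text{for all }n\geq1,\ u\leq0.  \label{continuity}
\end{equation}

We call $g$ \emph{simple} if it is a finite (possibly empty) sum $\sum_{l=1}^{k}\varepsilon_{l}\gamma_{l}$ of the following kind. Each $\gamma_{l}$ is continuous and non-decreasing with values in $[0,1]$ and vanishes on some half-line $(-\infty,-V_{l}]$, and
\begin{equation}
0<\varepsilon_{l}\,e^{V_{l}/4}\leq4^{-l}/100.  \label{simple}
\end{equation}
Such a $g$ satisfies $0\leq g\leq R/300$. The next lemma shows that a very small and very early addition to $g$ has an effect of fixed size on a late iteration.

\begin{lemma}[A Single Pulse]\label{lem pulse}
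There is an absolute constant $\delta>0$ with the following property. Suppose $g$ is simple, and for large integers $V$ put
\begin{equation*}
\varepsilon(V):=\delta V^{1/2}e^{-V/2},\qquad g^{V}:=g+\varepsilon(V)1_{[-V,0]}.
\end{equation*}
Then $\liminf_{V\rightarrow\infty}d_{V}(g^{V},u)\geq\delta^{2}e^{u}/32$ for every $u\leq0$.
\end{lemma}

\begin{proof}
Suppose $g$ vanishes before the time $-V_{0}\leq0$, and let $V>V_{0}$ be so large that $g^{V}$ is a forcing. We write $\varepsilon=\varepsilon(V)$ and $X^{n}=X^{n}(g^{V})$. These processes vanish before the time $-V$. We compare them with explicit iterations of the linear equation.

The process $G_{u}^{l}:=\int_{-\infty}^{u}\exp(B_{v,u}-\frac{u-v}{2})\,d\gamma_{l}(v)$ solves $dG^{l}=G^{l}dB+d\gamma_{l}$. It is a non-negative submartingale with mean at most $1$. Hence $X^{\ast}:=\sum_{l}\varepsilon_{l}(G^{l}-\gamma_{l})$ solves $dX^{\ast}=(g+X^{\ast})dB$ and vanishes before $-V_{0}$. By Doob's inequality, with probability at least $0.95$ we have $\sup G^{l}\leq20\cdot2^{l}$ for every $l$. On that event (\ref{simple}) gives $|X^{\ast}|\leq R/5$.

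For $-V\leq u\leq0$ put $v=u+V$, $b=B_{-V,u}$ and
\begin{equation*}
P_{u}^{n}:=\varepsilon\sum_{k=1}^{n}h_{k}(b,v),\qquad L^{n}:=X^{\ast}+P^{n},\qquad n\geq0.
\end{equation*}
Then $dP^{n+1}=(\varepsilon+P^{n})dB$, so $dL^{n+1}=(g^{V}+L^{n})dB$. With probability at least $0.99$ we have $|b|\leq3\sqrt{V}$ for all $u\in[-V,0]$. On that event we multiply (\ref{hermite upper}) by $\varepsilon/R(u)=\delta V^{1/2}e^{-(V+v)/4}$ and obtain
\begin{equation*}
\sup_{n}\frac{|P_{u}^{n}|}{R(u)}\leq C\delta V^{3/2}e^{-V/4+3\sqrt{V}}+
\begin{cases}
C\delta V^{1/2}e^{-V/8+3\sqrt{V}}, & v\leq V/2,\\
C\delta, & v\geq V/2.
\end{cases}
\end{equation*}
We fix $\delta$ so that the right side is at most $\frac12$ for all large $V$. Let $\Omega_{0}$ be the intersection of the two events, so that $\Prob(\Omega_{0})\geq0.94$.

Let $\tau$ be the first time at which $|X^{\ast}|$ or $\max_{n\leq V}|P^{n}|$ exceeds $R/2$, with $\tau=0$ if this never happens. Thus $\tau=0$ on $\Omega_{0}$. Up to the time $\tau$ we have $\chi(L^{n})=L^{n}$ for $n\leq V$. Since $\chi_{u}$ is $1$-Lipschitz, the errors $e_{n}(u):=\E|X_{u\wedge\tau}^{n}-L_{u\wedge\tau}^{n}|^{2}$ satisfy
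\begin{equation*}
e_{0}(u)\leq1_{\{u\geq-V_{0}\}},\qquad e_{n+1}(u)\leq\int_{-V}^{u}e_{n}(s)\,ds\quad\text{for }n\leq V.
\end{equation*}
Therefore $e_{n}(u)\leq V_{0}^{n}/n!$ for $n\leq V$. Now fix $u$ and let $V\rightarrow\infty$. On $\Omega_{0}$, up to errors which tend to zero in probability,
\begin{equation*}
X_{u}^{V}-X_{u}^{V-1}\approx\varepsilon h_{V}(b,V+u)\approx\delta\pi^{-1/2}e^{u/2}\,e^{b^{2}/4v}\cos\big(b-\tfrac{V\pi}{2}\big),
\end{equation*}
where we used (\ref{hermite asymptotic}). As $b$ is Gaussian with variance tending to infinity, the probability that the cosine has modulus at least $\frac12$ tends to $\frac23$. Since $\frac23-0.06>\frac12$ and $\frac12\pi^{-1/2}>\frac14$, for large $V$ we have $|X_{u}^{V}-X_{u}^{V-1}|\geq\delta e^{u/2}/4$ with probability at least $\frac12$.
\end{proof}

\begin{lemma}\label{lem forcing}
There is a continuous forcing $g$ such that $\limsup_{n}d_{n}(g,-m)>0$ for every integer $m\geq0$.
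\end{lemma}

\begin{proof}
We construct simple forcings $g_{k}=g_{k-1}+\varepsilon(V_{k})\gamma_{k}$, starting from $g_{0}=0$, and integers $V_{1}<V_{2}<\cdots$, such that
\begin{equation}
d_{V_{l}}(g_{k},-m)>\delta^{2}e^{-m}/40\qquad\text{for }0\leq m\leq l,\ \ 1\leq l\leq k.  \label{induction}
\end{equation}
Given $g_{k-1}$, consider $g_{k-1}+\varepsilon(V)1_{[-V,0]}$ for large $V$. It satisfies the inequalities with $l<k$ by (\ref{continuity}), and those with $l=k$ and $V_{k}=V$ by Lemma \ref{lem pulse}. Also (\ref{simple}) holds for the new term when $V$ is large. We fix such a $V_{k}$ and replace the indicator by a continuous ramp $\gamma_{k}$ which starts at $-V_{k}$. By (\ref{continuity}), the finitely many strict inequalities (\ref{induction}) survive if the ramp is steep enough.

The $g_{k}$ converge uniformly to a continuous forcing $g$. By (\ref{continuity}) once more, $d_{V_{l}}(g,-m)\geq\delta^{2}e^{-m}/40$ whenever $l\geq\max\{m,1\}$.
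\end{proof}

\begin{theorem}[Criterion for Convergence]\label{thm sharp}
Suppose $\rho$ is a modulus.
\begin{enumerate}
\item[(i)] If $\int_{0}^{1}r\rho(r)^{-2}dr=\infty$, then for every $\sigma\in\mathcal{C}_{\rho}$ and $\xi\in\R$ the Picard iterations converge in $L^{2}$, uniformly on bounded intervals, to the solution of (\ref{sde}).
\item[(ii)] If $\int_{0}^{1}r\rho(r)^{-2}dr<\infty$, then there is $\sigma\in\mathcal{C}_{\rho}$ such that (\ref{sde}) has a unique strong solution, while the Picard iterations with $\xi=0$ satisfy
\begin{equation*}
\limsup_{n\rightarrow\infty}\E|X_{t}^{n+1}-X_{t}^{n}|^{2}>0\qquad\text{for every }t>0.
\end{equation*}
In particular, there is no $t>0$ at which $X_{t}^{n}$ converges in probability.
\end{enumerate}
\end{theorem}

We make two comments before the proof.

\begin{enumerate}
\item Part (i) is the theorem of Yamada \cite{yamada81}, and we recall its proof for completeness. Part (ii) is new.

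\item For $\rho(r)=r(\log\frac1r)^{\gamma}$ near $0$, convergence is guaranteed exactly when $\gamma\leq\frac12$. Every H\"{o}lder modulus $r^{\alpha}$ with $\alpha<1$ falls under (ii).
\end{enumerate}

\begin{proof}
(i) Put $k(s):=\rho(\sqrt{s})^{2}$. Since $k$ is non-decreasing and $k(s)/s$ is non-increasing, $k(s')\leq k(s)(1+s'/s)$ for all $s,s'>0$. Hence the least concave majorant $\kappa$ of $k$ satisfies $\kappa\leq2k$, and $\int_{0}^{1}ds/\kappa(s)=\infty$. By It\^{o}'s isometry, Jensen's inequality and Fatou's lemma, the locally bounded function $m(t):=\limsup_{n,n'\rightarrow\infty}\E|X_{t}^{n}-X_{t}^{n'}|^{2}$ satisfies $m(t)\leq\int_{0}^{t}\kappa(m(s))ds$. Osgood's lemma gives $m\equiv0$. By Doob's inequality the iterations converge as stated, and the limit solves (\ref{sde}). It is the only solution because (\ref{osgood}) implies (\ref{YW}).

(ii) Let $\rho_{0}(r):=r\log(e/r)$ for $r\leq1$ and $\rho_{0}(r):=1$ for $r\geq1$. Then $\min\{\rho,\rho_{0}\}$ is a modulus for which the integral in (ii) is still finite. So we may assume $\rho\leq\rho_{0}$. Then (\ref{YW}) holds, and every $\sigma\in\mathcal{C}_{\rho}$ gives a unique strong solution. For $u\leq0$ put
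\begin{equation*}
\psi(u):=\frac{\rho(R(u))}{2R(u)},\qquad t(u):=\int_{-\infty}^{u}\frac{dv}{\psi(v)^{2}}=16\int_{0}^{R(u)}\frac{r\,dr}{\rho(r)^{2}}<\infty.
\end{equation*}
Thus $t(\cdot)$ maps $(-\infty,0]$ increasingly onto an interval $(0,T]$. With $g$ as in Lemma \ref{lem forcing}, define
\begin{equation*}
\sigma(t(u),x):=\psi(u)\big(g(u)+\chi_{u}(x)\big),\qquad\sigma(0,x):=0,\qquad\sigma(t,x):=\sigma(T,x)\ \text{ for }t>T.
\end{equation*}
Since $|\sigma(t(u),x)|\leq\rho(R(u))$, the function $\sigma$ is bounded and continuous. For $r=|x-y|$, the concavity and monotonicity of $\rho$ give
\begin{equation*}
|\sigma(t(u),x)-\sigma(t(u),y)|\leq\psi(u)\min\{r,2R(u)\}\leq\rho(r).
\end{equation*}
Hence $\sigma\in\mathcal{C}_{\rho}$. If $u(\cdot)$ is the inverse of $t(\cdot)$, then $B_{v,v'}:=\int_{t(v)}^{t(v')}\psi(u(s))\,dW_{s}$ are Brownian increments, and $X_{t(u)}^{n}=X_{u}^{n}(g)$ for all $n$. Lemma \ref{lem forcing} gives the claim at the times $t(-m)$, which tend to $0$. It holds at all later times by monotonicity.
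\end{proof}

\section{Divergence for an Elliptic Coefficient Independent of Time}

We fix a smooth function $\varphi:\R\rightarrow[0,1]$ which is supported in $[0,1]$ and is not identically zero.

\begin{definition}[The Coefficient]\label{def coefficient}
For an integer $i\geq1$, let $J_{i}$ be the closed middle third of $[\frac{1}{i+1},\frac1i]$, and let
\begin{equation*}
r_{i}:=e^{-i}i^{-17},\qquad p_{i}:=e^{-i}i^{14},\qquad a_{i}:=e^{-i}i^{19},\qquad f_{i}(x):=a_{i}\sum_{m}\varphi\Big(\frac{x-mp_{i}}{r_{i}}\Big).
\end{equation*}
The sum is over the integers $m$ with $[mp_{i},mp_{i}+r_{i}]\subset J_{i}$. We call these intervals the bumps of level $i$. We put $f:=\sum_{i\geq i_{0}}f_{i}$ and $\sigma:=1+f$.
\end{definition}

Here $i_{0}$ is chosen as follows. Let $\kappa\geq1$ be a constant in the Burkholder--Davis--Gundy inequality $\|\sup|M|\|_{8}\leq\kappa\|\langle M\rangle^{1/2}\|_{8}$. We take $i_{0}\geq20$ so large that $a_{i}\leq|J_{i}|/2\kappa$ and $p_{i}\leq|J_{i}|/10$ for $i\geq i_{0}$. The sequences $a_{i}$ and $r_{i}$ decrease for $i\geq i_{0}$, and $1\leq\sigma\leq2$. Since $|J_{i}|$ is comparable to $i^{-2}$,
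\begin{equation}
C^{-1}e^{-2i}i^{5}\leq\int f_{i}^{2}\,dx\leq Ce^{-2i}i^{5}.  \label{mass}
\end{equation}
The $f_{i}$ have disjoint supports, so
\begin{equation*}
|f(x)-f(y)|\leq2\sup_{i}|f_{i}(x)-f_{i}(y)|\leq C\sup_{i}\min\{i^{36}|x-y|,e^{-i/2}\}.
\end{equation*}
Separating the cases $i\leq2\log(1/|x-y|)$ and $i>2\log(1/|x-y|)$ gives (\ref{modulus}).

From now on $X^{n}$ are the Picard iterations for this $\sigma$ with $\xi=0$. Constants $C$ do not depend on the indices of the iterations or on the level $j\geq i_{0}$.

\begin{definition}[Displacements and Clock]
For $m,n\geq0$ we put
\begin{equation*}
Y^{n+1}:=X^{n+1}-W=\int_{0}^{\cdot}f(X^{n})\,dW,\qquad\Gamma^{m,n}:=\langle Y^{m+1},Y^{n+1}\rangle=\int_{0}^{\cdot}f(X^{m})f(X^{n})\,ds.
\end{equation*}
In particular $Y^{1}=0$ and $\Gamma^{0,n}=0$. The clock is $A:=\Gamma^{1,1}=\int_{0}^{\cdot}f(W)^{2}ds$, and $Q^{n}:=\Gamma^{n,n}-A$ for $n\geq1$. We denote by $T_{j}$ the first time at which $W=1/j$ and by $\theta_{j}$ the first time at which $A=e^{-2j}$, and we put $S_{j}:=\theta_{j}\wedge T_{j}\wedge1$.
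\end{definition}

By the recurrence of $W$, the clock reaches every value in finite time. We first show that it usually reaches $e^{-2j}$ before $W$ meets a level coarser than $j$.

\begin{lemma}\label{lem fast}
$\Prob(\theta_{j}>T_{j})\leq Cj^{-3/2}$.
\end{lemma}

\begin{proof}
Let $\ell^{x}$ be the local time of $W$ at $x$ up to $T_{j}$. For $x\in J_{j}$ it is exponentially distributed with mean $2(\frac1j-x)\geq2|J_{j}|$, so $\E(\ell^{x})^{-1/2}\leq Cj$. Since $A_{T_{j}}\geq\int f_{j}(x)^{2}\ell^{x}dx$, Jensen's inequality and (\ref{mass}) give $\E A_{T_{j}}^{-1/2}\leq Ce^{j}j^{-3/2}$. The claim follows from Markov's inequality.
\end{proof}

Next we show that all the displacements run on the same clock, up to a negligible error. In the following two lemmas $j$ is fixed and $Z^{\ast}:=\sup_{t\leq T_{j}\wedge1}|Z_{t}|$.

\begin{lemma}[Common Clock]\label{lem clock}
For all $n\geq1$,
\begin{equation*}
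\|(Y^{n})^{\ast}\|_{8}+\|f(X^{n})^{\ast}\|_{8}\leq Ca_{j},\qquad\|(Q^{n})^{\ast}\|_{2}\leq Ca_{j}^{3}.
\end{equation*}
\end{lemma}

\begin{proof}
If $x\leq1/j$ and $x+y\in J_{i}$ with $i_0\leq i<j$, then
\begin{equation}
|y|\geq|J_{i}|\geq|J_{j}|\qquad\text{and}\qquad f(x+y)\leq a_{i}\leq|y|/2\kappa.  \label{coarse}
\end{equation}
Hence $f(X^{n})\leq a_{j}+|Y^{n}|/2\kappa$ up to $T_{j}$, and $\|(Y^{n+1})^{\ast}\|_{8}\leq\kappa a_{j}+\frac12\|(Y^{n})^{\ast}\|_{8}$. As $Y^{1}=0$, the first bound follows.

Let $F:=\sum_{i\geq j}f_{i}^{2}$, and let $\Phi$ vanish on $(-\infty,0]$ and satisfy $\Phi''=F$. Then $\Phi'$ and $\Phi''$ take values in $[0,a_{j}^{2}]$. Up to $T_{j}$ we have $f(W)^{2}=F(W)$. It\^{o}'s formula for $X^{n}$ and for $W$ therefore gives
\begin{equation*}
\int_{0}^{t}F(X^{n})\sigma(X^{n-1})^{2}ds-A_{t}=2\big(\Phi(X_{t}^{n})-\Phi(W_{t})\big)-2\int_{0}^{t}\big(\Phi'(X^{n})\sigma(X^{n-1})-\Phi'(W)\big)dW.
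\end{equation*}
We have $|\Phi(X^{n})-\Phi(W)|\leq a_{j}^{2}|Y^{n}|$, and the last integrand is bounded by $a_{j}^{2}(|Y^{n}|+f(X^{n-1}))$. So the supremum of the right side has $L^{2}$ norm at most $Ca_{j}^{3}$. It remains to replace the integrand on the left by $f(X^{n})^{2}$. By (\ref{coarse}),
\begin{equation*}
\big|F(X^{n})\sigma(X^{n-1})^{2}-f(X^{n})^{2}\big|\leq3a_{j}^{2}f(X^{n-1})+|Y^{n}|^{4}/|J_{j}|^{2}.
\end{equation*}
The supremum of this has $L^{2}$ norm at most $C(a_{j}^{3}+a_{j}^{4}j^{4})\leq Ca_{j}^{3}$.
\end{proof}

The next lemma says that a pair of iterations which stays apart produces almost no covariation, and that this property passes from the pair $(m-1,n-1)$ to the pair $(m,n)$.

\begin{lemma}[Transfer of Orthogonality]\label{lem transfer}
For $1\leq m<n$ there is a random variable $R=R_{j}^{m,n}\geq0$ with $\E R\leq Ce^{-2j}j^{-17}$ such that, for all $0\leq s\leq t\leq S_{j}$:
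\begin{enumerate}
\item[(a)] $|Q_{t}^{m}|\leq R$ and $|Q_{t}^{n}|\leq R$;
\item[(b)] $\Gamma_{s,t}^{m,n}\leq R$, provided that $|X^{m}-X^{n}|>r_{j}$ on $[s,t]$;
\item[(c)] $\Gamma_{s,t}^{m,n}\leq\Gamma_{s,t}^{m-1,n-1}+R$.
\end{enumerate}
\end{lemma}

\begin{proof}
We write $S=S_{j}$, $\Delta:=X^{m}-X^{n}=Y^{m}-Y^{n}$ and
\begin{equation*}
U_{t}:=\int_{0}^{t}f(X^{m})f(X^{n})1_{\{|\Delta|>r_{j}\}}ds.
\end{equation*}
Let $\zeta$ be a smooth function with values in $[0,1]$ which equals $1$ on $[-r_{j},r_{j}]$, vanishes outside $[-2r_{j},2r_{j}]$, and satisfies $r_{j}|\zeta'|+r_{j}^{2}|\zeta''|\leq C$. Since $xy\leq\frac12(x^{2}+y^{2})$,
\begin{equation*}
d\Gamma^{m,n}\leq dU+\zeta(\Delta)\big(dA+\tfrac12dQ^{m}+\tfrac12dQ^{n}\big).
\end{equation*}
On the other hand,
\begin{equation*}
dA=\begin{cases}
\frac12d\langle\Delta\rangle+d\Gamma^{m-1,n-1}-\frac12dQ^{m-1}-\frac12dQ^{n-1}, & m\geq2,\\
d\langle\Delta\rangle-dQ^{n-1}, & m=1.
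\end{cases}
\end{equation*}
Hence (a), (b) and (c) hold with
\begin{equation*}
R:=U_{S}+\int_{0}^{S}\zeta(\Delta)\,d\langle\Delta\rangle+\sum_{l}\Big((Q^{l})^{\ast}+2\sup_{t\leq S}\Big|\int_{0}^{t}\zeta(\Delta)\,dQ^{l}\Big|\Big),
\end{equation*}
where $l$ runs over the positive terms of the list $m-1,m,n-1,n$. We estimate the three contributions to $\E R$.

We begin with $U_{S}$. Let $\mathcal{G}$ be the event that $|Y^{m}|$ and $|Y^{n}|$ are at most $je^{-j}$ on $[0,S]$. For $l\geq2$ we have $\langle Y^{l}\rangle_{S}\leq e^{-2j}+(Q^{l-1})^{\ast}$. So (\ref{bernstein}) and Lemma \ref{lem clock} give
\begin{equation*}
\Prob(\mathcal{G}^{c})\leq4e^{-j^{2}/4}+Ca_{j}^{6}e^{4j}\leq Ce^{-j},\qquad\E[U_{S};\mathcal{G}^{c}]\leq Ca_{j}^{2}e^{-j/2}\leq Ce^{-2j}j^{-17}.
\end{equation*}
On $\mathcal{G}$, by (\ref{coarse}) and $je^{-j}<|J_{j}|$, the two iterations meet only bumps of level at least $j$ before $S$. These have length at most $r_{j}$. So when the integrand of $U$ is positive, $X^{m}$ and $X^{n}$ lie on two different bumps at distance at most $2je^{-j}$. A bump of level $i\in[j,j+12\log j]$ is at distance at least $p_{i}/2\geq\frac12j^{2}e^{-j}>2je^{-j}$ from every other bump. Hence both bumps have level greater than $j+12\log j$. With $\tilde{f}:=\sum_{i>j+12\log j}f_{i}$ we obtain
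\begin{equation*}
\E[U_{S};\mathcal{G}]\leq\frac12\,\E\int_{0}^{1}\big(\tilde{f}(X^{m})^{2}+\tilde{f}(X^{n})^{2}\big)ds\leq C\int\tilde{f}^{2}dx\leq Ce^{-2j}j^{-19}.
\end{equation*}
Here we used the occupation formula together with $\sigma\geq1$, the fact that the local times of the iterations at time $1$ have mean at most $2$ (by Tanaka's formula), and (\ref{mass}).

For the second term, let $\Psi''=\zeta$ and $\Psi(0)=\Psi'(0)=0$, so that $|\Psi'|\leq2r_{j}$. Since $\E\langle\Delta\rangle_{S}\leq C(e^{-2j}+a_{j}^{3})\leq Ce^{-2j}$, It\^{o}'s formula gives
\begin{equation*}
\E\int_{0}^{S}\zeta(\Delta)\,d\langle\Delta\rangle=2\E\Psi(\Delta_{S})\leq4r_{j}\E|\Delta_{S}|\leq Ce^{-2j}j^{-17}.
\end{equation*}

For the last terms we integrate by parts:
\begin{equation*}
\int_{0}^{t}\zeta(\Delta)\,dQ^{l}=\zeta(\Delta_{t})Q_{t}^{l}-\int_{0}^{t}Q^{l}\zeta'(\Delta)\,d\Delta-\frac12\int_{0}^{t}Q^{l}\zeta''(\Delta)\,d\langle\Delta\rangle.
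\end{equation*}
Lemma \ref{lem clock} gives $\|\langle\Delta\rangle_{S}\|_{2}\leq Ca_{j}^{2}$ and $\|(Q^{l})^{\ast}\|_{2}\leq Ca_{j}^{3}$. By the Burkholder--Davis--Gundy and Cauchy--Schwarz inequalities, these terms contribute at most $Ca_{j}^{3}(1+a_{j}/r_{j}+a_{j}^{2}/r_{j}^{2})\leq Ce^{-2j}j^{-17}$.
\end{proof}

We now propagate the separation through the scales. While a block of iterations is nearly orthogonal, among any $13$ consecutive translates of a pair at least one is well separated. It stays separated for a short further time, and Lemma \ref{lem transfer} then keeps the next pair orthogonal during that time. Each such step costs $14$ indices at the bottom of the block.

\begin{lemma}[Propagation]\label{lem propagation}
For every $t>0$ and $\eta>0$ there is $\varepsilon>0$ such that, for all $N\geq16$,
\begin{equation*}
\Prob\Big(\max_{1\leq l\leq13}\ \sup_{s\leq t}|X_{s}^{N-l}-X_{s}^{N-l-1}|>\varepsilon\Big)\geq1-\eta.
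\end{equation*}
\end{lemma}

\begin{proof}
We may assume $t\leq1$. Let $j_{0}\geq i_{0}$ be large, independently of $N$, and put
\begin{equation*}
\varepsilon_{j}:=e^{-j}j^{-1},\qquad\beta_{j}:=e^{-2j}j^{-7}.
\end{equation*}
For each $j\geq j_{0}$, divide $[e^{-2j-2},e^{-2j}]$ into $j^{3}$ equal parts. List all the division points as $e^{-2j_{0}}=\alpha_{0}>\alpha_{1}>\cdots$, and let $t_{k}$ be the first time at which $A=\alpha_{k}$. For $k\geq1$, let $j(k)$ be the $j$ such that $[\alpha_{k},\alpha_{k-1}]\subset[e^{-2j-2},e^{-2j}]$, and put $j(0):=j_{0}$. Then $k\leq j(k)^{4}$.

For $k\geq-1$ define the block
\begin{equation*}
I_{k}:=\{N-15-14k,\dots,N\},
\end{equation*}
and let $K$ be the largest $k$ with $\min I_{k}\geq1$. Then $K\geq0$ and $N\leq20j(K)^{4}$. Also $|I_{k}|\leq20j(k)^{4}$ for $k\geq0$. For $0\leq k\leq K$ and $m<n$ in $I_{k-1}$, put
\begin{equation*}
Z^{m,n}:=\big(Y^{m-l}-Y^{n-l}\big)_{l=1}^{13}.
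\end{equation*}
Since $m-14\in I_{k}$, the bracket of $Z^{m,n}$ involves only the $\Gamma^{a,b}$ with $a,b\in I_{k}$. Let $G^{m,n}$ be the Gram matrix of the vectors $\mathbf{e}_{m-l}-\mathbf{e}_{n-l}$, $1\leq l\leq13$, where the $\mathbf{e}_{a}$ are orthonormal. These vectors are linearly independent and $G^{m,n}$ has integer entries, so $\det G^{m,n}\geq1$.

We introduce four events. In the last two, $j$ stands for $j(k)$.

\begin{enumerate}
\item[$\Omega_{1}$:] $T_{j_{0}}\leq t$, and $\theta_{j}\leq T_{j}$ for all $j\geq j_{0}$. On this event $S_{j}=\theta_{j}\leq t$ for all $j\geq j_{0}$. By Lemma \ref{lem fast},
\begin{equation*}
\Prob(\Omega_{1}^{c})\leq\Prob(T_{j_{0}}>t)+Cj_{0}^{-1/2}.
\end{equation*}

\item[$\Omega_{2}$:] $R_{j}^{m,n}\leq\beta_{j}$ for all $j\geq j_{0}$ and all $1\leq m<n\leq N$ with $m\geq N-20j^{4}$. By Lemma \ref{lem transfer} and Markov's inequality,
\begin{equation*}
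\Prob(\Omega_{2}^{c})\leq C\sum_{j\geq j_{0}}j^{8}j^{-10}.
\end{equation*}

\item[$\Omega_{3}$:] For $1\leq k\leq K$ and $a\in I_{k}$, if $\langle Y^{a}\rangle_{t_{k},t_{k-1}}\leq2e^{-2j}j^{-3}$, then $|Y_{t_{k},s}^{a}|<\varepsilon_{j}/4$ for all $s\in[t_{k},t_{k-1}]$. By (\ref{bernstein}),
\begin{equation*}
\Prob(\Omega_{3}^{c})\leq C\sum_{j\geq j_{0}}j^{3}j^{4}e^{-j/64}.
\end{equation*}

\item[$\Omega_{4}$:] For $0\leq k\leq K$ and $m<n$ in $I_{k-1}$, if
\begin{equation}
\big\|\langle Z^{m,n}\rangle_{t_{k}}-\alpha_{k}G^{m,n}\big\|\leq\varepsilon_{j}^{2}/2  \label{bracket}
\end{equation}
in operator norm, then $|Z_{t_{k}}^{m,n}|>\sqrt{13}\,\varepsilon_{j}$. We apply Lemma \ref{lem ball} with $\Sigma=\alpha_{k}G^{m,n}+\frac12\varepsilon_{j}^{2}I$, for which $\det\Sigma\geq\alpha_{k}^{13}$. Each of these implications fails with probability at most $C(\varepsilon_{j}^{2}/\alpha_{k})^{13/2}\leq Cj^{-13}$. Hence
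\begin{equation*}
\Prob(\Omega_{4}^{c})\leq C\sum_{j\geq j_{0}}j^{3}j^{8}j^{-13}.
\end{equation*}
\end{enumerate}

All four bounds are independent of $N$ and tend to $0$ as $j_{0}\rightarrow\infty$. So for large $j_{0}$ the intersection of the four events has probability at least $1-\eta$. On that intersection we prove, by downward induction on $k=K,\dots,0$, that
\begin{equation}
\Gamma_{t_{k}}^{m,n}\leq\delta_{k}:=N\beta_{j(K)}+14\sum_{k<k'\leq K}\beta_{j(k')}\qquad\text{for all }m<n\text{ in }I_{k}.  \label{claim}
\end{equation}
Since $N\leq20j(K)^{4}$ and each level $j$ contains $j^{3}$ steps, we have $\delta_{k}\leq Ce^{-2j(k)}j(k)^{-3}$.

For $k=K$, the event $\Omega_{2}$ at the level $j(K)$ covers all pairs in $\{1,\dots,N\}$. We apply Lemma \ref{lem transfer}(c) $m$ times on $[0,t_{K}]$ and use $\Gamma^{0,n-m}=0$. This gives (\ref{claim}).

Suppose (\ref{claim}) holds for $k$. Write $j=j(k)$ and take $m<n$ in $I_{k-1}$. For $a,b\in I_{k}$, the value $\Gamma_{t_{k}}^{a,b}$ differs from $\alpha_{k}1_{\{a=b\}}$ by at most $\max\{\delta_{k},\beta_{j}\}$, by (\ref{claim}) and Lemma \ref{lem transfer}(a). Hence the left side of (\ref{bracket}) is at most $Ce^{-2j}j^{-3}$, and (\ref{bracket}) holds when $j_{0}$ is large. By $\Omega_{4}$,
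\begin{equation}
|X_{t_{k}}^{m-l}-X_{t_{k}}^{n-l}|>\varepsilon_{j}\qquad\text{for some }l\in\{1,\dots,13\}.  \label{separated}
\end{equation}
Now let $k\geq1$, so that $t_{k-1}\leq\theta_{j}=S_{j}$. For $a=m-l$ and $a=n-l$, Lemma \ref{lem transfer}(a) gives
\begin{equation*}
\langle Y^{a}\rangle_{t_{k},t_{k-1}}\leq\alpha_{k-1}-\alpha_{k}+2\beta_{j}\leq2e^{-2j}j^{-3}.
\end{equation*}
By $\Omega_{3}$, we have $|X^{m-l}-X^{n-l}|>\varepsilon_{j}/2>r_{j}$ throughout $[t_{k},t_{k-1}]$. Lemma \ref{lem transfer}(b), followed by $l$ applications of Lemma \ref{lem transfer}(c), gives $\Gamma_{t_{k},t_{k-1}}^{m,n}\leq14\beta_{j}$. This proves (\ref{claim}) for $k-1$ and completes the induction.

Finally, (\ref{separated}) for $k=0$ and $(m,n)=(N-1,N)$ is the assertion of the lemma with $\varepsilon=\varepsilon_{j_{0}}$, because $t_{0}=\theta_{j_{0}}\leq t$.
\end{proof}

\begin{theorem}[Divergence under Ellipticity]\label{thm elliptic}
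The function $\sigma:\R\rightarrow[1,2]$ of Definition \ref{def coefficient} is smooth on $\R\setminus\{0\}$ and satisfies (\ref{modulus}). The equation
\begin{equation*}
dX_{t}=\sigma(X_{t})\,dW_{t},\qquad X_{0}=0,
\end{equation*}
has a unique strong solution $X$. For every $t>0$, its Picard iterations satisfy
\begin{equation*}
\limsup_{n\rightarrow\infty}\ \sup_{s\leq t}|X_{s}^{n+1}-X_{s}^{n}|>0\quad\text{almost surely,}\qquad\text{and}\qquad\liminf_{n\rightarrow\infty}\E|X_{t}^{n}-X_{t}|^{2}>0.
\end{equation*}
\end{theorem}

We add three comments.

\begin{enumerate}
\item The second statement says that no subsequence of the iterations converges in probability to the solution.

\item By increasing $i_{0}$, we can make $\sigma-1$ arbitrarily small in the $\alpha$-H\"{o}lder norm for any given $\alpha<1$. So the divergence occurs for arbitrarily small H\"{o}lder perturbations of the equation $dX=dW$.

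\item We have not tried to optimize the exponent $36$. By Theorem \ref{thm sharp}(i) it cannot be replaced by $\frac12$.
\end{enumerate}

\begin{proof}
We have already checked (\ref{modulus}), and smoothness away from $0$ is clear. In particular $\sigma$ is $\frac12$-H\"{o}lder, so the solution exists and is unique by \cite{yw1}.

Fix $t$ and $\eta$, and take $\varepsilon$ from Lemma \ref{lem propagation}. By Fatou's lemma, with probability at least $1-\eta$ the event in that lemma occurs for infinitely many $N$. As $\eta$ is arbitrary, the first statement follows.

Suppose $\E|X_{t}^{n_{k}}-X_{t}|^{2}\rightarrow0$ along a subsequence. By Doob's inequality $X^{n_{k}}\rightarrow X$ in $L^{2}$, uniformly on $[0,t]$. Since $\sigma$ is bounded and continuous, It\^{o}'s isometry and induction on $l$ give the same convergence of $X^{n_{k}+l}$ for each fixed $l\geq0$. This contradicts Lemma \ref{lem propagation} with $\eta=\frac12$ and $N=n_{k}+14$.
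\end{proof}

\end{document}
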